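\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=magenta]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\avg}[1]{\langle #1\rangle_Q}
\newcommand{\geo}[1]{[#1]_Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}

\begin{document}

\title[Multilinear mixed weak-type inequalities]
{A short proof of the multilinear mixed weak-type inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be an $m$-linear Calder\'on-Zygmund operator and let
$\nu=(w_1\cdots w_m)^{1/m}$. Li, Ombrosi and Picardi established the estimate
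\[
\Big\|\frac{T(\vec f\,)}{v}\Big\|_{L^{1/m,\infty}(\nu v^{1/m})}
\le C\prod_{i=1}^m\|f_i\|_{L^1(w_i)}
\]
under two independent sets of hypotheses. We give one short proof for both,
using only sparse domination and classical properties of $A_\infty$. It works
whenever $\vec w\in A_{\vec 1}$ and $\nu v^{1/m}/w_i\in A_\infty$ for every $i$.
The linear mixed inequality is not assumed, and comes out as the case $m=1$.
We also show that the conjectured condition $v^{1/m}\in A_\infty$ is not
sufficient.
\end{abstract}

\keywords{Mixed weighted inequalities, multilinear operators, sparse domination.}

\maketitle

\section{Introduction}

In a mixed weak-type inequality, a weight enters the level set as well as the
measure. The basic linear result is the following.

\begin{theorem}[\cite{S,CMP,LOP}]\label{linear}
Let $T$ be the Hardy-Littlewood maximal operator $M$ or a Calder\'on-Zygmund
operator. If $u\in A_1$ and $v\in A_\infty$, then
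\[
uv\big(\{x\in\R^n:|Tf(x)|>t\,v(x)\}\big)\le\frac Ct\int_{\R^n}|f|\,u,
\qquad t>0.
\]
\end{theorem}

E. Sawyer \cite{S} treated $M$ on the line, with $u,v\in A_1$. D. Cruz-Uribe,
J. M. Martell and C. P\'erez \cite{CMP} reached singular integrals and all
dimensions, for $v\in A_1$ or $uv\in A_\infty$. The general case is due to
K. Li, S. Ombrosi and C. P\'erez \cite{LOP}. One source of difficulty is that
$uv$ need not be locally integrable.

We turn to the multilinear setting. Following L. Grafakos and R. Torres
\cite{GT}, an $m$-linear operator $T$ is a Calder\'on-Zygmund operator if it is
bounded from $L^{q_1}\times\dots\times L^{q_m}$ to $L^q$ for some
$1\le q_i<\infty$ with $1/q=\sum_i1/q_i$, and is given off $\bigcap_i
\operatorname{supp}f_i$ by a kernel $K(x,y_1,\dots,y_m)$ of size
$O\big((\sum_i|x-y_i|)^{-mn}\big)$ with the standard H\"older regularity in each
variable. The associated maximal function and weights come from \cite{LOPTT}.
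With $\avg g=\frac1{|Q|}\int_Qg$, the maximal function is
\[
\cM(\vec f\,)(x)=\sup_{Q\ni x}\prod_{i=1}^m\avg{|f_i|}.
\]
For $\vec w=(w_1,\dots,w_m)$ put $\nu=(w_1\cdots w_m)^{1/m}$. Then
$\vec w\in A_{\vec1}$ means that
\begin{equation}\label{A1}
\avg{\nu}^{\,m}\le C\prod_{i=1}^m\inf_Qw_i\qquad\text{for all cubes }Q.
\end{equation}
Throughout, cubes have sides parallel to the axes and infima are essential
infima. A weight is a measurable function that is positive and finite a.e.; it
need not be locally integrable.

Our purpose is to give a short proof of the main theorem of K. Li, S. Ombrosi
and M. B. Picardi.

\begin{theorem}[\cite{LOPi}]\label{main}
Let $T$ be an $m$-linear Calder\'on-Zygmund operator. Assume either
\begin{itemize}
\item[(H1)] $\vec w\in A_{\vec1}$ and $\nu v^{1/m}\in A_\infty$, or
\item[(H2)] $w_1,\dots,w_m\in A_1$ and $v\in A_\infty$.
\end{itemize}
Then
\begin{equation}\label{mixed}
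\Big\|\frac{T(\vec f\,)}{v}\Big\|_{L^{1/m,\infty}(\nu v^{1/m})}
\le C\prod_{i=1}^m\|f_i\|_{L^1(w_i)}.
\end{equation}
\end{theorem}

The proof in \cite{LOPi} has three parts. Under (H2), the estimate for
$\prod_iMf_i$ is reduced to Theorem \ref{linear}, whose proof in \cite{LOP}
takes several stopping-time constructions. Under (H1), the estimate for $\cM$
is proved by a further argument with principal cubes. Finally, one passes to
$T$ by the Coifman-Fefferman inequality and a Rubio de Francia iteration in
Lorentz spaces \cite{CMP,OP}. C. P\'erez and E. Roure-Perdices \cite{PR} later
replaced extrapolation by sparse domination in estimates of this kind, still
starting from a mixed inequality for the maximal function. In the linear case,
M. Caldarelli and I. P. Rivera-R\'ios \cite{CR} gave a direct sparse proof
under conditions that imply $uv\in A_\infty$.

We need none of the three parts. Set
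\begin{equation}\label{rho}
\mu=\nu v^{1/m},\qquad \rho_i=\frac{\mu}{w_i},\qquad\text{so that}\qquad
\mu=\rho_iw_i,\qquad v=\rho_1\cdots\rho_m .
\end{equation}
Each of (H1) and (H2) easily implies the hypothesis of the next result.

\begin{theorem}\label{unified}
Let $\vec w\in A_{\vec1}$ and $\rho_1,\dots,\rho_m\in A_\infty$. Then
\eqref{mixed} holds for every $m$-linear Calder\'on-Zygmund operator $T$, and
also for $T=\cM$.
\end{theorem}

For $m=1$ we have $\rho_1=v$, so this includes Theorem \ref{linear}. The
estimate of \cite{LOPi} for the product of maximal functions follows as well.

\begin{cor}\label{product}
Under \textup{(H2)}, inequality \eqref{mixed} holds with $\prod_iMf_i$ in place
of $T(\vec f\,)$.
\end{cor}

The proof of Theorem \ref{unified} has two ingredients. First, we count the
cubes of a sparse family on which $f_i$ is large compared with $\rho_i$. Slicing
$w_i$ into level sets reduces this count to Vitali's lemma. Second, we apply
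Chebyshev's inequality with the exponents $(1\pm\delta)/m$. This replaces the
possibly singular weight $\mu$ by the $A_\infty$ weights $\nu v^{\mp\delta/m}$,
so no exceptional set has to be removed.

Several ideas here are borrowed. Cubes are already sorted by the ratio of the
averages of $f$ and $v$ in \cite{LOP,LOPi}. Reducing to one function at a time
by changing the weight $v$ goes back to \cite{LOPTT}, and is used in
\cite{LOPi,PR}. The slicing is the one familiar from the Carleson embedding
theorem, and the use of two exponents is Marcinkiewicz's.

\begin{Remark}
Li, Ombrosi and Picardi asked for one condition containing (H1) and (H2), and
conjectured that \eqref{mixed} holds for $\cM$ whenever $\vec w\in A_{\vec1}$
and $v^{1/m}\in A_\infty$. That conjecture turns out to be false, but Theorem
\ref{unified} provides such a condition. It also covers further weights. For
example, on $\R$ with $m=2$, the weights $w_1=|x|^{-1}$ and $w_2=v=|x|^{-1/2}$
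satisfy neither (H1) nor (H2), while $\vec w\in A_{\vec1}$, $\rho_1=1$ and
$\rho_2=|x|^{-1/2}$.
\end{Remark}

Section \ref{sec2} contains the proof of Theorem \ref{unified}. Theorem
\ref{main} and Corollary \ref{product} are deduced in Section \ref{sec3}.
Section \ref{sec4}, which is independent of the others, gives the
counterexample.

\section{Proof of Theorem \ref{unified}}\label{sec2}

We first state the known results that we use. A family $\cS$ of cubes is
\emph{$\eta$-sparse} if there are pairwise disjoint sets $E_Q\subset Q$,
$Q\in\cS$, with $|E_Q|\ge\eta|Q|$. Write
\[
\cA_\cS(\vec f\,)=\sum_{Q\in\cS}\prod_{i=1}^m\avg{|f_i|}\,\chi_Q .
\]
The only fact about $T$ that we need is the following one, which involves no
weights. See \cite{CAR,LN,Li} for singular integrals and \cite{DLP} for $\cM$.

\begin{theorem}[Sparse domination]\label{sparse}
Let $T$ be an $m$-linear Calder\'on-Zygmund operator or $\cM$. There are
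$C,\eta>0$ such that, for all bounded compactly supported $f_1,\dots,f_m$, one
has $|T(\vec f\,)|\le C\sum_k\cA_{\cS_k}(\vec f\,)$ a.e., for at most $3^n$
suitable $\eta$-sparse families $\cS_k$.
\end{theorem}

Constants implicit in $\lesssim$ may depend on $n$, $m$, $\eta$ and the weights,
but not on the functions, the cubes or the sparse family. If
$\log g\in L^1_{\rm loc}$, let
\[
\geo g=\exp\avg{\log g}
\]
be the geometric mean of $g$ on $Q$. It satisfies $\geo{gh}=\geo g\geo h$,
$\geo{g^s}=\geo g^s$ and $\inf_Qg\le\geo g\le\avg g$. The following properties
of $A_\infty$ are classical; see \cite{H} and \cite[Chapter IV]{GCRF}.
\begin{itemize}
\item[(P1)] $W\in A_\infty$ if and only if $\log W\in L^1_{\rm loc}$ and
$\avg W\lesssim\geo W$ for all $Q$. Hence, by H\"older's inequality,
$\prod_jW_j^{\theta_j}\in A_\infty$ if $W_j\in A_\infty$, $\theta_j\ge0$ and
$\sum_j\theta_j=1$.
\item[(P2)] If $W\in A_\infty$, then $W^{1+\varepsilon}$, $W^{\varepsilon}$ and
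$W^{-\varepsilon}$ belong to $A_\infty$ for all small $\varepsilon>0$.
\item[(P3)] If $W\in A_\infty$, $E\subset Q$ and $|E|\ge\eta|Q|$, then
$W(Q)\lesssim W(E)$. Moreover, $W(3Q)\lesssim W(Q)$.
\end{itemize}

\begin{lemma}\label{weights}
Let $\vec w\in A_{\vec1}$.
\begin{itemize}
\item[(a)] We have $\nu\in A_1$, and $\geo{w_i}\lesssim\inf_Qw_i$ for all $i$
and $Q$.
\item[(b)] If $\rho_1,\dots,\rho_m\in A_\infty$, then
$\nu v^{\pm\delta/m}\in A_\infty$ for some $\delta\in(0,1)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Since $\prod_i\inf_Qw_i\le\inf_Q\nu^m$, \eqref{A1} gives $\nu\in A_1$. It
also shows that each $w_i$ is bounded below on $Q$. Thus $w_i^{1/m}\le C_Q\nu$
on $Q$, and $\log w_i$ is locally integrable. Now
\[
\prod_{i=1}^m\frac{\geo{w_i}}{\inf_Qw_i}
=\frac{\geo\nu^{\,m}}{\prod_i\inf_Qw_i}\lesssim1,
\]
and each factor on the left is at least $1$.

(b) By (P1), $v^{1/m}=\prod_i\rho_i^{1/m}\in A_\infty$. By (P2), the weights
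$\nu^{1+\varepsilon}$ and $v^{\pm\varepsilon/m}$ are in $A_\infty$ for some
$\varepsilon\in(0,1)$. Apply (P1) to them with the exponents
$\frac1{1+\varepsilon}$ and $\frac\varepsilon{1+\varepsilon}$. This gives the
claim with $\delta=\frac{\varepsilon^2}{1+\varepsilon}$.
\end{proof}

The next lemma takes the place of the stopping-time arguments. Note that the
weight $w$ in it is arbitrary.

\begin{lemma}\label{count}
Let $\rho\in A_\infty$, let $w$ be a weight, and let $f\ge0$ and $t>0$. If $\cF$
is a finite $\eta$-sparse family with $\avg f>t\avg\rho$ for all $Q\in\cF$, then
\[
\sum_{Q\in\cF}\rho(Q)\inf_Qw\lesssim\frac1t\int_{\R^n}fw .
\]
\end{lemma}

\begin{proof}
For $s>0$ let $\cF_s=\{Q\in\cF:\inf_Qw>s\}$. By Vitali's lemma there are
disjoint cubes $Q_j\in\cF_s$ whose triples cover all cubes of $\cF_s$. By (P3),
\[
\sum_{Q\in\cF_s}\rho(Q)\lesssim\sum_{Q\in\cF_s}\rho(E_Q)\le\sum_j\rho(3Q_j)
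\lesssim\sum_j\rho(Q_j)\le\frac1t\int_{\{w>s\}}f .
\]
Integrate over $s\in(0,\infty)$.
\end{proof}

The last lemma is standard. For $m\ge2$ only its trivial case $q\le1$ is used.

\begin{lemma}\label{Lq}
Let $W\in A_\infty$ and $0<q<\infty$. If $\cF$ is a finite $\eta$-sparse family
and $c_Q\ge0$, then
\[
\int_{\R^n}\Big(\sum_{Q\in\cF}c_Q\chi_Q\Big)^qW\lesssim_q
\sum_{Q\in\cF}c_Q^q\,W(Q).
\]
\end{lemma}

\begin{proof}
For $q\le1$, use the subadditivity of $x\mapsto x^q$. Let $q>1$. Since $W$ is
doubling, the maximal operator $M_W$ with respect to $W\,dx$ is bounded on
$L^{q'}(W)$. If $g\ge0$ and $\|g\|_{L^{q'}(W)}=1$, then (P3) gives
$\int_QgW\le W(Q)\inf_QM_Wg\lesssim\int_{E_Q}(M_Wg)W$. Hence
\[
\int\Big(\sum_Qc_Q\chi_Q\Big)gW\lesssim
\int\Big(\sum_Qc_Q\chi_{E_Q}\Big)(M_Wg)W
\lesssim_q\Big(\sum_Qc_Q^q\,W(E_Q)\Big)^{1/q},
\]
and duality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unified}]
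Let $\cS$ be a finite $\eta$-sparse family, and let $f_i\ge0$ be bounded with
compact support. We claim that
\begin{equation}\label{claim}
\mu\big(\{\cA_\cS(\vec f\,)>v\}\big)\lesssim B,\qquad\text{where }
B=\sum_{i=1}^m\|f_i\|_{L^1(w_i)} .
\end{equation}
For $Q\in\cS$ define $\lambda_Q\ge0$ and $b_Q>0$ by
\[
\prod_{i=1}^m\avg{f_i}=\lambda_Q^m\,\geo v,\qquad b_Q=|Q|\,\geo\mu .
\]

\emph{Step 1: counting cubes.} Suppose that $\lambda_Q>t>0$. Since
$\geo v=\prod_i\geo{\rho_i}$, there is an $i$ with
$\avg{f_i}>t\geo{\rho_i}\ge ct\avg{\rho_i}$, where $c>0$ comes from (P1). For
this $i$, Lemma \ref{weights}(a) gives
\[
b_Q=|Q|\,\geo{\rho_i}\geo{w_i}\lesssim\rho_i(Q)\inf_Qw_i .
\]
Applying Lemma \ref{count} once for each $i$, we obtain
\begin{equation}\label{weak}
\sum_{Q\in\cS:\,\lambda_Q>t}b_Q\lesssim\frac Bt,\qquad t>0 .
\end{equation}

\emph{Step 2: Chebyshev's inequality.} Take $\delta$ from Lemma
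\ref{weights}(b), and let $p\in\{1-\delta,1+\delta\}$. Then
$W=\mu v^{-p/m}=\nu v^{(1-p)/m}$ belongs to $A_\infty$, so
$\geo v^{\,p/m}W(Q)\lesssim\geo v^{\,p/m}\geo W|Q|=b_Q$. For any
$\cF\subset\cS$, Lemma \ref{Lq} with $q=p/m$ therefore yields
\[
\mu\big(\{\cA_\cF(\vec f\,)>v/2\}\big)
\lesssim\int_{\R^n}\cA_\cF(\vec f\,)^{p/m}\,W
\lesssim\sum_{Q\in\cF}\lambda_Q^p\,\geo v^{\,p/m}\,W(Q)
\lesssim\sum_{Q\in\cF}\lambda_Q^p\,b_Q .
\]
Use this with $p=1-\delta$ for the cubes with $\lambda_Q>1$, and with
$p=1+\delta$ for the remaining ones. Writing
$\varphi(t)=\min(t^{1-\delta},t^{1+\delta})$ and using \eqref{weak}, we get
\begin{align*}
\mu\big(\{\cA_\cS(\vec f\,)>v\}\big)
&\lesssim\sum_{Q\in\cS}\varphi(\lambda_Q)\,b_Q
=\int_0^\infty\varphi'(t)\sum_{\lambda_Q>t}b_Q\,dt\\
&\lesssim B\int_0^\infty\frac{\varphi'(t)}t\,dt=\frac{2B}\delta .
\end{align*}
This proves \eqref{claim}.

\emph{Step 3: conclusion.} By monotone convergence, \eqref{claim} holds for
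infinite sparse families too. Applied to the functions
$t^{-1/m}|f_i|/\|f_i\|_{L^1(w_i)}$, $t>0$, it gives \eqref{mixed} for $\cA_\cS$.
Theorem \ref{sparse} then gives \eqref{mixed} for $T$, when the $f_i$ are
bounded with compact support.

For general $f_i\in L^1(w_i)$, put $f_i^k=f_i\chi_{\{|x|\le k,\,|f_i|\le k\}}$.
If $T=\cM$, use monotone convergence. If $T$ is a singular integral, it is
defined on $\prod_iL^1(w_i)$ as the continuous extension with values in
$L^{1/m,\infty}(\nu)$. (This extension exists by \cite{LOPTT}, or by what we
have just proved with $v=1$; see Section \ref{sec3}.) So
$T(\vec f^{\,k})\to T(\vec f\,)$ a.e.\ along a subsequence, and Fatou's lemma
gives \eqref{mixed}.
\end{proof}

\section{Proof of Theorem \ref{main} and Corollary \ref{product}}\label{sec3}

\begin{proof}[Proof of Theorem \ref{main}]
In both cases $\vec w\in A_{\vec1}$; under (H2) this is H\"older's inequality.
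So we only have to check that $\rho_i\in A_\infty$. If $U\in A_\infty$ and
$s\ge0$, then Lemma \ref{weights}(a) gives
\[
\avg{Uw_i^{-s}}\le\avg U\big(\inf_Qw_i\big)^{-s}
\lesssim\geo U\geo{w_i}^{-s}=\geo{Uw_i^{-s}},
\]
so $Uw_i^{-s}\in A_\infty$. Under (H1), which includes the case $v=1$, take
$U=\mu$ and $s=1$. Under (H2), take $s=1-\frac1m$ and
$U=\big(v\prod_{j\ne i}w_j\big)^{1/m}$, which is in $A_\infty$ by (P1). In
either case $Uw_i^{-s}=\rho_i$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{product}]
We have just seen that $\rho_i\in A_\infty$. If $\prod_iMf_i>v=\prod_i\rho_i$ at
a point, then $Mf_i>\rho_i$ there for some $i$. Theorem \ref{unified} with
$m=1$, applied to each pair $(w_i,\rho_i)$, gives
\[
\mu\Big(\Big\{\prod_{i=1}^mMf_i>v\Big\}\Big)
\le\sum_{i=1}^mw_i\rho_i\big(\{Mf_i>\rho_i\}\big)
\lesssim\sum_{i=1}^m\|f_i\|_{L^1(w_i)} .
\]
Now rescale the $f_i$ as in Step 3.
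\end{proof}

\section{A counterexample to the conjecture}\label{sec4}

We show that $\vec w\in A_{\vec1}$ and $v^{1/m}\in A_\infty$ do not imply
\eqref{mixed} for $\cM$. Let $n=1$, $m=2$, $0<\alpha<2$, and
\[
w_1=|x|^{-\alpha},\qquad w_2=1,\qquad v=|x|^{\alpha-2}.
\]
Both $\nu=|x|^{-\alpha/2}$ and $v^{1/2}=|x|^{\alpha/2-1}$ belong to $A_1$. Since
$w_2=1$, it follows that $\vec w\in A_{\vec1}$. Also $\mu=|x|^{-1}$.

For $R>2$ take $f_1(y)=y^{\alpha-1}\chi_{(1,R)}(y)$ and $f_2=\chi_{(0,1)}$. Then
$\|f_1\|_{L^1(w_1)}=\log R$ and $\|f_2\|_{L^1(w_2)}=1$. For $2<x<R$, averaging
over $[0,x]$ gives
\[
\cM(f_1,f_2)(x)\ge\frac{x^\alpha-1}{\alpha x^2}\ge c_\alpha v(x),
\qquad c_\alpha=\frac{1-2^{-\alpha}}\alpha .
\]
Since $\mu((2,R))=\log(R/2)$, inequality \eqref{mixed} would imply
$c_\alpha\log^2(R/2)\le C\log R$. This fails as $R\to\infty$.

For $\alpha<1$ we have $w_1,w_2\in A_1$, so in (H2) the condition
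$v\in A_\infty$ cannot be weakened to $v^{1/m}\in A_\infty$. For $\alpha>1$ we
have $v\in A_1$, so in (H2) the condition $w_i\in A_1$ cannot be weakened to
$\vec w\in A_{\vec1}$. For every $\alpha$, the weight $\rho_1=|x|^{\alpha-1}$ is
in $A_\infty$, and the only hypothesis of Theorem \ref{unified} that fails is
the one on $\rho_2=|x|^{-1}$.

\end{document}
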